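# The sharp range for extension of Hajłasz–Besov and Hajłasz–Triebel–Lizorkin functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Yang and Yuan characterized locally uniformly perfect extension sets for $M^s_{p,q}$ and $N^s_{p,q}$ by the measure density condition, for $s$ up to the metrization index of the space. We remove uniform perfectness and replace the index by a critical exponent $s_p(X)$, which can be strictly larger even on $\mathbb R^n$. For $q<\infty$ the new range is exact in every space of homogeneous type. We also find the exact range of $p$ in which the extension of $M^s_{p,q}$ can always be chosen linear. On $\mathbb R^n$ we construct linear extension operators for Besov spaces for every $p>0$.

## 1. Introduction

Let $(X,\rho,\mu)$ be a space of homogeneous type. Thus $\rho$ is a quasi-metric, $\mu$ is Borel regular, balls have positive finite measure, and
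$$\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r))\qquad(0<r\le R).$$
Throughout, $0<s,p<\infty$ and $0<q\le\infty$.

A *fractional $s$-gradient* of $u:S\to\mathbb R$ is a sequence $(g_k)_{k\in\mathbb Z}$ of nonnegative measurable functions such that, outside a null set,
$$|u(x)-u(y)|\le\rho(x,y)^s(g_k(x)+g_k(y))\quad\text{when }2^{-k-1}\le\rho(x,y)<2^{-k}.$$
We write $A$ for $M^s_{p,q}$ or $N^s_{p,q}$, and $\|\cdot\|_*$ for the quasi-norm of $L^p(\ell^q)$ or $\ell^q(L^p)$, respectively. Then
$$\|u\|_{A(S)}=\|u\|_{L^p(S)}+\inf\|(g_k)\|_* .$$

As in [AYY], $\Omega\subset X$ is a nonempty measurable set having positive measure in every ball centred in it. It is an *$A$-extension set* if each $u\in A(\Omega)$ has an extension with $\|\tilde u\|_{A(X)}\le C\|u\|_{A(\Omega)}$. We call it *thick*, or *$c$-thick*, if it satisfies the measure density condition
$$\mu(\Omega\cap B(x,r))\ge c\,\mu(B(x,r))\qquad(x\in\Omega,\ 0<r\le1).$$

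### Previous results

Thickness and extension were related in [HKT, Sh] for $M^{1,p}$, in [Z] for $W^{s,p}(\mathbb R^n)$, and in [HIT] for $M^s_{p,q}$ and $N^s_{p,q}$ on metric spaces with $s<1$.

The most general result I know is that of Alvarado, Yang and Yuan [AYY]. Let $\operatorname{ind}X$ be the supremum of those $\alpha$ for which $\rho^\alpha$ is comparable to a metric. By the *Lipschitz case* we mean that $A=M^s_{p,\infty}$ and $\rho^s$ is comparable to a metric. For $s<\operatorname{ind}X$, and in the Lipschitz case, they prove:

1. Thick sets are extension sets, with a linear operator if $p,q>Q/(Q+s)$.
2. Locally uniformly perfect extension sets are thick.

For metric spaces and $s<1$, [HIT] notes that $p>Q/(Q+s)$ suffices for linearity. For smaller $p$ the operators of [Z, HIT, AYY] use medians and are nonlinear. See [Ch] for a recent discussion of this obstruction.

Whitney constructions with cutoffs of controlled energy are used for Dirichlet forms in [Mu, E, RJ]. In particular, [RJ] extends functions from thick open sets for jump forms, so I regard sufficiency for $p=q=2$ as known. The preprint [HR] revisits $M^{1,p}$ on metric spaces. I have seen only excerpts of it and claim no priority for that special case.

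### New results

A measurable $\omega\ge0$ is a *$t$-majorant* of $u$ on $S$ if, outside a null set,
$$|u(x)-u(y)|\le\omega(x)+\omega(y)\quad\text{when }\rho(x,y)<t.$$
Let $K_S(u,t)$ be the infimum of $\|\omega\|_{L^p(S)}$ over all $t$-majorants, and let $K=K_X$.

**Definition.** The exponent $s_p(X)$ is the supremum of the $\sigma>0$ for which there are $C,\Lambda$ with the following property. Every ball $B$ of radius $r\le1$ admits a measurable $\eta$ with
$$1_B\le\eta\le1_{\Lambda B},\qquad K(\eta,t)\le C(t/r)^\sigma\mu(B)^{1/p}\quad(t>0).\tag{1.1}$$
We call $A$ *admissible* if $s<s_p(X)$ or if we are in the Lipschitz case.

**Theorem A.**

1. If $A$ is admissible, then $\Omega$ is an $A$-extension set if and only if it is thick. The extension constant depends on $\Omega$ only through its thickness constant.
2. Conversely, suppose that for each $c>0$ all open $c$-thick sets are $A$-extension sets with a common constant. Then $s\le s_p(X)$, and $s<s_p(X)$ if $q<\infty$.
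3. Always $s_p(X)\ge\operatorname{ind}X/\min(1,p)$. Moreover $s_p(\mathbb R^n)=\max(1,1/p)$. The Vicsek set has index $1$ and $s_p>1$ for every $p$.

**Theorem B.** Let $A$ be admissible and $\Omega$ thick. There is a bounded linear extension operator $A(\Omega)\to A(X)$ in each of these cases:

- (a) $p>Q/(Q+s)$;
- (b) $p=Q/(Q+s)$ and $A=M^s_{p,q}$;
- (c) $X=\mathbb R^n$ and $A=N^s_{p,q}$, for every $p$ and $q$.

**Theorem C.** If $Q,s>0$ and $p<Q/(Q+s)$, there are a compact ultrametric $Q$-doubling space $X$ and a compact thick $\Omega\subset X$ with no bounded linear extension operator for $M^s_{p,q}$ or $N^s_{p,q}$, for any $q$.

Ultrametric spaces have infinite index, so nonlinear extensions do exist in Theorem C. Theorem B(c) includes $W^{s,p}=N^s_{p,p}$. It therefore makes Zhou's theorem [Z] linear even when the functions need not be locally integrable.

The endpoint $s=s_p(X)$, $q=\infty$ is not decided outside the Lipschitz case. The embedding statements of [AYY] are not revisited.

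## 2. Preliminaries

We use standard covering lemmas, Lebesgue differentiation, and the Hardy–Littlewood and Fefferman–Stein inequalities for doubling measures [GLY].

If $d\approx\rho^\alpha$ is a metric, passing to $d$ divides $s$, $Q$, $\operatorname{ind}X$ and $s_p(X)$ by $\alpha$. It preserves the function spaces and thickness. So we work with a metric $d$. In the Lipschitz case we take $\alpha=s$, so that $A=M^1_{p,\infty}$.

### Majorants

The following facts are immediate.

- The function $|u|$ is a $t$-majorant of $u$.
- A $t$-majorant may be set to zero outside the $t$-neighbourhood of $\{u\ne0\}$.
- Majorants add, also along a.e. convergent series.
- If $u_l$ has majorant $\omega_l$, a Lipschitz function of $u_1,\dots,u_m$ has majorant $C\sum_l\omega_l$.

Put $\nu=\min(1,p,q)$ and $\bar q=\max(p,q)$. Then $\|\cdot\|_*^\nu$ is subadditive, and
$$\|u\|_{A(S)}\approx\inf\|(2^{ks}\omega_k)_{k\in\mathbb Z}\|_*,\tag{2.1}$$
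where $\omega_k$ is a $2^{-k}$-majorant and $\omega_k\ge|u|$ for $k<0$. In one direction take $g_k=2^{(k+1)s}\omega_k$. In the other take $\omega_k=\sum_{j\ge k}2^{-js}g_j$ for $k\ge0$, and $\omega_k=|u|$ for $k<0$.

Minkowski's inequality and subadditivity now give
$$\big\|(2^{ks}K_S(u,2^{-k}))\big\|_{\ell^{\bar q}}\lesssim\|u\|_{A(S)}\lesssim\|u\|_{L^p(S)}+\big\|(2^{ks}K_S(u,2^{-k}))\big\|_{\ell^\nu}.\tag{2.2}$$
Suppose that $r\le1$, $\sigma>s$, $\|u\|_{L^p(S)}\le a\le b$, and $K_S(u,t)\le b(t/r)^\sigma$ for all $t$. Splitting the last sum at the scale $r(a/b)^{1/\sigma}$ yields
$$\|u\|_{A(S)}\lesssim r^{-s}a^{1-s/\sigma}b^{s/\sigma}.\tag{2.3}$$

### Medians

For $\tau>0$ put $\langle f\rangle_{\tau,D}=(\mu(D)^{-1}\int_D|f|^\tau)^{1/\tau}$ and $\mathcal M_\tau f(x)=\sup_{B\ni x}\langle f\rangle_{\tau,B}$. A median $m_u(D)$ satisfies $|m_u(D)-c|\le2^{1/\tau}\langle u-c\rangle_{\tau,D}$ for every constant $c$. Hence, for a $t$-majorant $\omega$,
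$$\begin{aligned}|u(y)-m_u(D)|&\lesssim\omega(y)+\langle\omega\rangle_{\tau,D}&&\text{if }D\subset B(y,t),\\ |m_u(D')-m_u(D)|&\lesssim\langle\omega\rangle_{\tau,D'}+\langle\omega\rangle_{\tau,D}&&\text{if }d<t\text{ on }D\times D'.\end{aligned}\tag{2.4}$$
The first line holds outside the exceptional set of $\omega$. The second follows by averaging it over $D'$.

### Cutoffs

A *cutoff* for $B$ is a function with $1_B\le\eta\le1_{2B}$. In (1.1) we may take $\Lambda=2$: cover $B$ by boundedly many smaller balls and take the maximum of their functions. The same argument shows that the threshold $r\le1$ is immaterial. Also, (1.1) persists when $\sigma$ decreases.

When $A$ is admissible, we use Lipschitz cutoffs in the Lipschitz case. Otherwise we fix $s<\sigma<\min(s_p(X),s+1)$ and use cutoffs satisfying (1.1).

**Proof of Theorem A(3).** It suffices to check (1.1) for $t\le r$. Lipschitz cutoffs give $\sigma=1$.

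To obtain $\sigma=1/p$ we use the familiar choice of a ball with thin boundary. Let $B=B(x,r)$, and apply the weak $(1,1)$ inequality on $\mathbb R$ to the image of $\mu|_{3B}$ under $d(x,\cdot)$. This gives $R\in(r,2r)$ with
$$\mu\{y:|d(x,y)-R|\le t\}\lesssim(t/r)\mu(B)\qquad(t\le r).$$
The indicator of this shell is a $t$-majorant of $1_{B(x,R)}$. Both arguments apply to every metric $d\approx\rho^\alpha$, which proves the lower bound.

On $\mathbb R^n$, (1.1) implies $\|\eta(\cdot+h)-\eta\|_p\lesssim|h|^\sigma$. Dividing $h$ into $m$ equal steps improves this by the factor $m^{\max(1,1/p)-\sigma}$. If $\sigma>\max(1,1/p)$, then $\eta$ is constant, which is impossible.

The Vicsek set with its geodesic metric is a tree, Ahlfors regular of dimension $Q=\log5/\log3$. It contains a segment, so its index is $1$. We use piecewise affine functions, as in [BC]. Let $\Sigma$ be the union of the diagonals of the construction squares of side $3^{-m}$, where $3^{-m}$ is comparable to a small multiple of $r$. The nearest-point retraction onto $\Sigma$ is $1$-Lipschitz, moves points by $O(3^{-m})$, and is constant on each component of the complement of $\Sigma$.

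Composing a Lipschitz bump with this retraction gives a cutoff for $B$. It has a $t$-majorant equal to $Ct/r$ on the $t$-neighbourhood of $\Sigma$ in $3B$, and zero elsewhere. That neighbourhood has measure $\lesssim(r/t)t^Q$. Hence $s_p\ge1+(Q-1)/p$. ∎

## 3. Thick sets are extension sets

Let $A$ be admissible and $\Omega$ thick. Lebesgue differentiation gives $\mu(\overline\Omega\setminus\Omega)=0$, so we may assume that $\Omega$ is closed and different from $X$. Put $\delta=\operatorname{dist}(\cdot,\Omega)$.

Take a Whitney cover of $X\setminus\Omega$ by balls $B_i=B(x_i,r_i)$, where $r_i=\delta(x_i)/10$ and the balls $\frac15B_i$ are disjoint. Write $l\sim i$ if $3B_l\cap3B_i\neq\emptyset$. Each $i$ has boundedly many such neighbours, and they satisfy $r_l<2r_i$.

Retain only the balls with $r_i\le1$, and define $k_i\ge0$ by $2^{-k_i}\le r_i<2^{1-k_i}$. With cutoffs $\eta_i$ for $B_i$, put
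$$\psi_i=\frac{\eta_i}{\max(1,\sum_l\eta_l)},\qquad D_i=\Omega\cap12B_i .$$
Then $\sum_i\psi_i=1$ on $\{0<\delta\le7\}$, and thickness gives $\mu(D_i)\approx\mu(B_i)$. For a sequence $b=(b_i)$, set
$$\|b\|_\#=\Big\|\Big(2^{ks}\sum_{i:\,k_i=k}|b_i|1_{3B_i}\Big)_k\Big\|_* .$$
Let $\beta_i=|b_i|^pr_i^{-sp}\mu(B_i)$. By bounded overlap, $\|b\|_\#^p$ is comparable to $\sum_i\beta_i$ for $M^s_{p,q}$, and to $\|(\sum_{k_i=k}\beta_i)_k\|_{\ell^{q/p}}$ for $N^s_{p,q}$.

**Lemma 3.1.** The $\psi_i$ have $2^{-k}$-majorants $\zeta_{i,k}$ such that
$$\Big\|\sum_ib_i\psi_i\Big\|_{A(X)}\lesssim\Big\|\Big(2^{ks}\sum_i|b_i|\zeta_{i,k}\Big)_k\Big\|_*\lesssim\|b\|_\# .$$

*Proof.* In the Lipschitz case take $\zeta_{i,k}=C2^{k_i-k}1_{3B_i}$.

Otherwise take $\zeta_{i,k}=\psi_i$ for $k<k_i$. The function $\psi_i$ is a Lipschitz function of the $\eta_l$ with $l\sim i$. So for $k\ge k_i$ it has a majorant supported in $3B_i$ with norm $\lesssim2^{(k_i-k)\sigma}\mu(B_i)^{1/p}$. By bounded overlap, the terms with $k-k_i=m$ contribute at most $C\min(2^{ms},2^{m(s-\sigma)})\|b\|_\#$. Sum the $\nu$-th powers over $m\in\mathbb Z$.

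In both cases the first inequality follows from (2.1). ∎

Let $u\in A(\Omega)$. Choose nearly optimal majorants $\omega_k$ in (2.1), and extend $u$ and $\omega_k$ by zero. Following [Z, HIT], define
$$c_i=m_u(D_i),\qquad Eu=u1_\Omega+\sum_ic_i\psi_i .$$
Fix $\tau<\min(p,q)$ and put $G_k=\mathcal M_\tau\omega_{k-7}$. The maximal inequalities give $\|(2^{ks}G_k)\|_*\lesssim\|u\|_{A(\Omega)}$.

Let $o_i=\max_{l\sim i}|c_i-c_l|$, increased by $|c_i|$ if $r_i>1/4$. For $l\sim i$ we have $d<45r_i<2^{7-k_i}$ on $D_i\times D_l$. If $r_i>1/4$, then $\omega_{k_i-7}\ge|u|$. Thus (2.4) gives $o_i\lesssim\inf_{3B_i}G_{k_i}$, and so $\|o\|_\#\lesssim\|u\|_{A(\Omega)}$.

We claim that $CG_k+\sum_io_i\zeta_{i,k}$ is a $2^{-k}$-majorant of $Eu$. For $k<2$ it dominates $|Eu|$, because $|Eu|\lesssim\mathcal M_\tau u$. Let $k\ge2$ and $d(x,y)<2^{-k}$.

*Case 1: $\delta(x)<20\cdot2^{-k}$.* Then $Eu(x)$ is either $u(x)$ or a convex combination of the $c_i$ with $x\in2B_i$. For these $i$ we have $D_i\subset B(x,2\delta(x))$. The same holds at $y$. All distances involved are below $2^{7-k}$, so (2.4) gives $|Eu(x)-Eu(y)|\lesssim G_k(x)+G_k(y)$.

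*Case 2: $\delta(x)\ge20\cdot2^{-k}$.* Consider the $i$ for which $2B_i$ contains $x$ or $y$. They satisfy $12r_i\ge19\cdot2^{-k}$, so $x,y\in3B_i$. We have
$$|Eu(x)-Eu(y)|\le\sum_io_i|\psi_i(x)-\psi_i(y)|.$$
This is clear if all these $r_i$ exceed $1/4$. Otherwise one of the indices, say $l$, has $r_l\le1/4$. Then $\sum\psi_i=1$ at both points, and we subtract $c_l$ from each $c_i$.

This proves the claim. By (2.1) and Lemma 3.1, $\|Eu\|_{A(X)}\lesssim\|u\|_{A(\Omega)}$. ∎

## 4. Smoothing, and sharpness of the range

For $k\ge0$ take a maximal $2^{-k}$-separated set $\{x_{k,i}\}_i$, and let $B_{k,i}=B(x_{k,i},2^{-k})$. Given any cutoffs $\eta_{k,i}$ for these balls and a measurable $v$ on $X$, put
$$\psi_{k,i}=\frac{\eta_{k,i}}{\sum_l\eta_{k,l}},\qquad m_{k,i}=m_v(B_{k,i}),\qquad P_kv=\sum_im_{k,i}\psi_{k,i}.$$
For $k\ge1$, let $o_{k,i}$ be the maximum of $|m_{k,i}-m_{k',l}|$ over $k'\in\{k-1,k\}$ and $l$ with $3B_{k',l}\cap3B_{k,i}\ne\emptyset$. By (2.4) with $\tau=p$ and bounded overlap,
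$$\|v-P_kv\|_p^p+\sum_io_{k,i}^p\mu(B_{k,i})\lesssim K(v,2^{4-k})^p.\tag{4.1}$$
We also have the identity
$$(P_kv(x)-P_kv(y))\sum_i\eta_{k,i}(x)=\sum_i(m_{k,i}-P_kv(y))(\eta_{k,i}(x)-\eta_{k,i}(y)).$$
If $d(x,y)<2^{-k}$, every nonzero term on the right has $y\in3B_{k,i}$, so $|m_{k,i}-P_kv(y)|\le o_{k,i}$. Since $\sum_i\eta_{k,i}\ge1$,
$$K(P_kv,t)^p\lesssim\sum_io_{k,i}^pK(\eta_{k,i},t)^p\qquad(t\le2^{-k}).\tag{4.2}$$

**Proof of Theorem A(2).**

*Step 1: extension produces cutoffs.* Let $B$ have radius $r\le1$. For $F\subset X$ put $F_0=F$, $F_n=\{y:\operatorname{dist}(y,F_{n-1})<2^{-n}r/3\}$, and $F^+=\bigcup_nF_n$. For each $y\in F^+$ and $n\ge0$ there is $z\in F_n$ with $d(y,z)<2^{-n}r/3$. Moreover $B(z,2^{-n-1}r/3)\subset F^+$.

It follows that the open set $\Omega=B^+\cup(X\setminus2B)^+$ satisfies the density condition at radii $t\le4r$. For $t>4r$, either $B\subset B(y,t)$ or $B(y,t/4)\subset\Omega$. Since $\mu(X\setminus\Omega)\lesssim\mu(B)$, the set $\Omega$ is thick with a constant independent of $B$.

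Its two pieces are at distance at least $r/3$. By (2.2), $\|1_{B^+}\|_{A(\Omega)}\lesssim r^{-s}\mu(B)^{1/p}$. Extending and truncating gives a cutoff $\eta$ for $B$ with
$$\big\|(2^{js}K(\eta,2^{-j}))_j\big\|_{\ell^{\bar q}}\lesssim r^{-s}\mu(B)^{1/p}.\tag{4.3}$$
In particular $s\le s_p(X)$.

*Step 2: self-improvement.* Let $q<\infty$, and build $P_k$ from these cutoffs. Put $e_k(v)=2^{ks}K(v,2^{4-k})$. By (4.1)–(4.3) and the triangle inequality in $\ell^{\bar q/p}$,
$$\big\|(2^{js}K(P_kv,2^{-j}))_{j\ge k}\big\|_{\ell^{\bar q}}\lesssim e_k(v).$$
Among any $J$ terms, one is $\lesssim J^{-1/\bar q}e_k(v)$. So for a sufficiently large fixed $J$, and all $v$ and $k\ge1$, there is $k'\in(k,k+J]$ with $e_{k'}(P_kv)\le\frac12e_k(v)$.

Let $B$ have radius $r\le1/2$. Start with the cutoff $v_0$ for $2B$ from Step 1, and with $2^{-k_0}\le r/10<2^{1-k_0}$. Set $v_{n+1}=P_{k_n}v_n$, choosing $k_{n+1}$ as above.

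The value $P_kv(x)$ is a convex combination of medians over subsets of $B(x,3\cdot2^{-k})$, and $\sum_n3\cdot2^{-k_n}<r$. Hence $1_B\le v_n\le1_{5B}$. By (4.1),
$$\|v_{n+1}-v_n\|_p+K(v_n,2^{-k_n})\lesssim2^{-n}(2^{-k_n}/r)^s\mu(B)^{1/p}.$$
So $v_n$ converges in $L^p$ to some $v$, and $K(v,2^{-k_n})$ obeys the same bound. The gaps $k_{n+1}-k_n$ are at most $J$, so $2^{-n}\le2^{-(k_n-k_0)/J}$. By monotonicity of $K$ in $t$, the function $v$ satisfies (1.1) with $\sigma=s+1/J$ and $\Lambda=5$. ∎

## 5. Extension sets are thick

The classical argument tests the extension on Lipschitz cutoffs, whose norm on $\Omega$ is controlled by the measure of their support in $\Omega$. A general cutoff may concentrate its energy on $\Omega$. The next lemma supplies a substitute.

**Lemma 5.1.** Let $s<\sigma<\min(s_p(X),s+1)$ and $r\le1$. Suppose that $v:X\to\mathbb R$ satisfies
$$v=1\text{ a.e. on }\Omega\cap B(z,4r),\qquad\|v\|_{L^p(B(z,4r))}\le b,\qquad K(v,t)\le b(t/r)^s\quad(t>0).$$
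Then there is $w:\Omega\to[0,1]$, equal to $1$ a.e. in $B(z,r)$ and to $0$ outside $B(z,2r)$, with $K_\Omega(w,t)\lesssim b(t/r)^\sigma$ for all $t>0$.

*Proof.* Build $P_k$ from cutoffs satisfying (1.1). Let $2^{-m}\le r/10<2^{1-m}$. Put $a_{m,i}=m_{m,i}\psi_{m,i}$ and
$$a_{k,i}=\sum_l(m_{k,i}-m_{k-1,l})\psi_{k,i}\psi_{k-1,l}\qquad(k>m).$$
Thus $\sum_ia_{k,i}=P_kv-P_{k-1}v$ for $k>m$. Keep only those $(k,i)$ for which $2B_{k,i}$ meets $B(z,3r)$.

Use (4.1) for $k>m$ and the $L^p$ hypothesis for $k=m$. This gives $\|\sum_i|a_{k,i}|\|_p\lesssim b2^{(m-k)s}$. Together with (4.1), it shows that $v=\sum_{k,i}a_{k,i}$ a.e. on $B(z,3r)$, with absolute convergence.

For $j\ge m$, let $h_{k,j}$ be the sum over $i$ of the following $2^{-j}$-majorants of $a_{k,i}$. If $j<k$, use $|a_{k,i}|$. If $j\ge k$, use the majorant supported in $3B_{k,i}$ furnished by (1.1). The same coefficient estimates give
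$$\|h_{k,j}\|_p\lesssim b\,2^{(m-k)s}\min(1,2^{(k-j)\sigma}).$$

Take a $5/r$-Lipschitz function $f:X\to[0,1]$ equal to $1$ on $B(z,1.4r)$ and to $0$ outside $B(z,1.6r)$. Define
$$w=\sum_{k,i}f(x_{k,i})a_{k,i}.$$
Then $w=v$ a.e. on $B(z,r)$, and $w=0$ outside $B(z,2r)$.

Let $x,y\in\Omega$ with $d(x,y)<2^{-j}$ and $j\ge m$. Unless $w$ vanishes at both points, both lie in $B(z,3r)$. Outside a null set we then have $v(x)=v(y)$, and therefore
$$w(x)-w(y)=\sum_{k,i}\big(f(x_{k,i})-f(x)\big)\big(a_{k,i}(x)-a_{k,i}(y)\big).$$
In each nonzero term, $|f(x_{k,i})-f(x)|\lesssim2^{m-\min(k,j)}$. Consequently
$$K_\Omega(w,2^{-j})^\nu\lesssim\sum_{k=m}^j\big(b2^{(m-j)\sigma}2^{(m-k)(1+s-\sigma)}\big)^\nu+\sum_{k>j}\big(b2^{m-j}2^{(m-k)s}\big)^\nu\lesssim\big(b2^{(m-j)\sigma}\big)^\nu.$$
Finally, truncate $w$ to $[0,1]$. For $t>2^{-m}$ use $\|w\|_{L^p(\Omega)}\le\mu(\Omega\cap B(z,2r))^{1/p}\le b$. ∎

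**Proof of necessity in Theorem A(1).** We use a superlinear iteration in the spirit of [AGH]. Running it at two points simultaneously replaces uniform perfectness.

Let $\Omega'$ be the set of density points of $\Omega$ that lie in $\Omega$. It has full measure in $\Omega$ and is dense there. So it suffices to prove the density condition for $x\in\Omega'$ and $r\le1$. Put
$$R=\min\{1,\operatorname{dist}(x,\Omega'\setminus B(x,r))\},\qquad V=\mu(B(x,R)),\qquad\theta=\mu(\Omega\cap B(x,R))/V.$$
Then $R\ge r$ and $\mu(\Omega\cap B(x,R))=\mu(\Omega\cap B(x,r))$. It is therefore enough to prove $\theta\gtrsim1$.

If $R<1$, choose $y\in\Omega'$ with $R\le d(x,y)<2R$ and let $Z=\{x,y\}$. If $R=1$, let $Z=\{x\}$. Put $r_n=4^{-n-1}R$.

Call $w$ an *$n$-test function* if, for some $z\in Z$, it equals $1$ a.e. on $\Omega\cap B(z,r_n)$ and $0$ on $\Omega\setminus B(z,2r_n)$. Define
$$e_n=\inf\big\{R^sV^{-1/p}\|w\|_{A(\Omega)}:\ w\text{ is an }n\text{-test function}\big\}.$$
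Assume first that $s<s_p(X)$. Restricting a cutoff for $B(x,r_0)$ to $\Omega$ and applying (2.3) gives
$$e_0\lesssim\theta^{(1-s/\sigma)/p}.\tag{5.1}$$

*The iteration step.* Suppose $e_n<e$. Choose an $n$-test function witnessing this, and let $\tilde w$ be its extension. Put $B_0=B(x,3R)$. Let $\lambda=m_{\tilde w}(B_0)$ if $R<1$, and $\lambda=0$ if $R=1$. Then
$$\|\tilde w-\lambda\|_{L^p(B_0)}\lesssim eV^{1/p}.$$
For $R=1$ this is the $L^p$ part of the extension bound. For $R<1$ the left side is $\lesssim K(\tilde w,6R)$ by (2.4), and (2.2) applies.

If $R<1$, then $\tilde w$ equals $1$ on one of the sets $\Omega\cap B(z,r_n)$, $z\in Z$, and $0$ on the other. So in either case there are $z\in Z$ and $h\in\{0,1\}$ such that $\tilde w=h$ a.e. on $F=\Omega\cap B(z,r_n)$ and $|h-\lambda|\ge1/2$. The function $v=(\tilde w-\lambda)/(h-\lambda)$ satisfies
$$v=1\text{ a.e. on }F,\qquad\|v\|_{L^p(B_0)}\lesssim eV^{1/p},\qquad K(v,t)\lesssim eV^{1/p}(t/R)^s.\tag{5.2}$$

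The set $B_0\cap\{|v|>1/2\}$ has measure $\lesssim e^pV$. Take $t=C_1e^{p/Q}R$ with $C_1$ a large constant, and assume that $e\le1$ is small enough that $t\le R/2$. For $\xi\in F$, the ball $B(\xi,t)$ lies in $B_0$ and has measure $\gtrsim C_1^Qe^pV$. Hence $|m_v(B(\xi,t))|\le1/2$.

By (2.4), every $t$-majorant $\omega$ of $v$ satisfies $1\lesssim\omega(\xi)+\langle\omega\rangle_{p,B(\xi,t)}$ for a.e. $\xi\in F$. Integrating and using Fubini's theorem gives
$$\mu(F)^{1/p}\lesssim K(v,t)\lesssim e^{1+sp/Q}V^{1/p}.\tag{5.3}$$

By (5.2), Lemma 5.1 applies with radius $r_{n+1}$ and $b=CeV^{1/p}$. It produces an $(n+1)$-test function whose $L^p(\Omega)$ norm is at most $\mu(F)^{1/p}$. By (5.3) and (2.3),
$$e_{n+1}\le C_24^{ns}e^{1+\gamma},\qquad\gamma=(1-s/\sigma)sp/Q>0.\tag{5.4}$$

In the Lipschitz case, a Lipschitz cutoff for $B(z,r')$, $r'\le1$, has $A(\Omega)$-norm $\lesssim\mu(\Omega\cap B(z,2r'))^{1/p}/r'$. This gives (5.1), and together with (5.3) it gives (5.4), with $s/\sigma$ replaced by $0$ in both.

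*Conclusion.* Choose $\Gamma$ with $\Gamma^\gamma\ge4^s$ and $\Gamma^p>4^Q$. Choose $\varepsilon>0$ small enough for the iteration step and with $C_2\varepsilon^\gamma<1/\Gamma$.

If $e_0<\varepsilon$, then (5.4) gives $e_n<\varepsilon\Gamma^{-n}$ for all $n$. By (5.3),
$$\min_{z\in Z}\mu(\Omega\cap B(z,r_n))\lesssim\Gamma^{-np}V.$$
But the points of $Z$ are density points, so the left side is $\gtrsim4^{-nQ}V$ for large $n$. This is a contradiction. Hence $e_0\ge\varepsilon$, and (5.1) gives $\theta\gtrsim1$. ∎

## 6. Linear extension

We return to the notation of Section 3. The following sets are a variant of Shvartsman's reflected quasi-balls [Sh].

**Lemma 6.1.** There are $H_i\subset D_i$ with $\mu(H_i)\ge\mu(D_i)/2$ and the following property. For all $a,t>0$, a set of diameter at most $at$ meets at most $C(a)$ of the $H_i$ with $r_i\ge t$. In particular, the $H_i$ have bounded overlap.

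*Proof.* Let $f_i=\sum_{l:\,r_l\le r_i}1_{13B_l}$. If $r_l\le r_i$ and $13B_l$ meets $D_i$, then $B_l\subset26B_i$. Hence $\int_{D_i}f_i\lesssim\mu(26B_i)\lesssim\mu(D_i)$. For a large constant $N_0$, the set $H_i=D_i\cap\{f_i\le N_0\}$ has the required measure.

Suppose a set $S$ of diameter at most $t$ meets each member of a finite family of sets $H_l$ with $r_l\ge t$. Let $i$ have the largest radius in the family, and take $x\in S\cap H_i$. Then $x\in13B_l$ for every $l$ in the family, so the family has at most $N_0$ members. For general $a$, cover $S$ by boundedly many sets of diameter at most $t$. ∎

### Proof of Theorem B(a) and (b)

Let $u_{H_i}$ be the mean of $u$ over $H_i$, and put
$$Lu=u1_\Omega+\sum_iu_{H_i}\psi_i,\qquad b_i=\langle u-c_i\rangle_{1,H_i}.$$
It suffices to show that $\|b\|_\#\lesssim\|u\|_{A(\Omega)}$. This implies that the means exist, and Lemma 3.1 then bounds $Lu-Eu$.

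For $\tau>0$ let $\Theta_j(x)=\langle\omega_{j-7}\rangle_{\tau,B(x,2^{7-j})}$. For a.e. $x\in\Omega$, the medians $m_u(\Omega\cap B(x,2^{-j}))$ converge to $u(x)$. Telescoping, with (2.4) and thickness, gives
$$|u(x)-c_i|\lesssim\sum_{j\ge k_i}\Theta_j(x)\qquad\text{for a.e. }x\in D_i.\tag{6.1}$$
When $A=M^s_{p,q}$, put $g=\sup_k2^{ks}\omega_k$, so that $\|g\|_p\lesssim\|u\|_{A(\Omega)}$.

**(a)** Choose $Q/(Q+s)<\tau<\min(1,p)$, and write $Y_{i,j}=\langle\omega_{j-7}\rangle_{\tau,140B_i}$. For $j\ge k_i$, doubling and Fubini's theorem give
$$\sup_{D_i}\Theta_j\lesssim2^{(j-k_i)Q/\tau}Y_{i,j},\qquad\langle\Theta_j\rangle_{\tau,D_i}\lesssim Y_{i,j}.$$
Thus $\langle\Theta_j\rangle_{1,D_i}\lesssim2^{(j-k_i)Q(1/\tau-1)}Y_{i,j}$. With $\epsilon=s-Q(1/\tau-1)>0$, we obtain
$$2^{k_is}b_i\lesssim\sum_{j\ge k_i}2^{-(j-k_i)\epsilon}\mathcal M_\tau(2^{js}\omega_{j-7})\qquad\text{on }3B_i.$$
For $N^s_{p,q}$, apply the scalar maximal inequality and sum the geometric series. For $M^s_{p,q}$, the right side is $\lesssim\mathcal M_\tau g$, so bounded overlap gives $\|b\|_\#\lesssim\|g\|_p$.

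**(b)** Now $p<1$ and $sp=Q(1-p)$. Take $\tau=p/2$ and $G=\mathcal M_\tau g$. For $m\in\mathbb Z$, let $O_m$ be the open set $\{G>2^m\}$, and let $\delta_m=\operatorname{dist}(\cdot,X\setminus O_m)$. Then
$$\Theta_j(x)\lesssim2^{-js}\inf_{B(x,2^{-j})}G\le2^{-js}\sum_m2^m1_{\{\delta_m\ge2^{-j}\}}(x).$$
By (6.1), $|u-c_i|\lesssim\sum_m2^m\min(\delta_m,r_i)^s$ a.e. on $H_i$. Since $p<1$,
$$\|b\|_\#^p\lesssim\sum_m2^{mp}\sum_iT_{i,m},\qquad T_{i,m}=r_i^{-sp}\mu(B_i)^{1-p}\Big(\int_{H_i}\min(\delta_m,r_i)^s\Big)^p.$$

If $B_i\subset O_m$, use $T_{i,m}\lesssim\mu(B_i)$. Otherwise $\delta_m\le13r_i$ on $H_i$. Take a Whitney cover $\{W\}$ of $O_m$ as in Section 3. Every $W$ meeting $H_i$ has radius $r_W\le2r_i$ and satisfies $\mu(B_i)\lesssim(r_i/r_W)^Q\mu(W)$. Hence
$$T_{i,m}\lesssim\sum_{W\cap H_i\ne\emptyset}(r_W/r_i)^{sp}\mu(B_i)^{1-p}\mu(W)^p\lesssim\sum_{W\cap H_i\neq\emptyset}\mu(W).$$
By Lemma 6.1, each $W$ occurs for boundedly many such $i$. Therefore $\sum_iT_{i,m}\lesssim\mu(O_m)$, and $\|b\|_\#^p\lesssim\|G\|_p^p\lesssim\|g\|_p^p$. ∎

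### Proof of Theorem B(c)

By (a) we may assume $p<1$, so that $sp<1$. Take $\eta_i=1_{B_i}$, which satisfies (1.1) with exponent $1/p$. Means may no longer exist, so we copy $u$ from $H_i$ to the Whitney ball by a rearrangement.

*The operator.* Choose a dyadic cube $I_i$ of side $2^{-k_i}$ with $|H_i\cap I_i|\approx r_i^n$, and replace $H_i$ by $H_i\cap I_i$. Let $R_i\supset2B_i$ be a cube of side $4r_i$.

For any cube $R$, interleaving binary digits gives an isomorphism $Z_R:[0,1)\to R$ of normalized Lebesgue measures, modulo null sets. It sends $2^n$-adic intervals to the dyadic subcubes of $R$. Let $S_i$ be the nondecreasing map that pushes Lebesgue measure on $[0,1)$ to normalized Lebesgue measure on $Z_{I_i}^{-1}(H_i)$. Define
$$\phi_i=Z_{I_i}\circ S_i\circ Z_{R_i}^{-1},\qquad Lu=u1_\Omega+\sum_i\psi_i\cdot(u\circ\phi_i).$$
The map $\phi_i$ pushes normalized measure on $R_i$ to normalized measure on $H_i$. So $L$ is well defined and linear. Bounded overlap of the $H_i$ gives $\|Lu\|_p\lesssim\|u\|_{L^p(\Omega)}$.

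*Preimages of cubes.* Fix $sp<\beta<1$. The function $\psi_i$ takes values in $[0,1]$ and is locally constant away from boundedly many spheres. So for a cube $R\subset R_i$ of side $\ell$, the indicator of the $t$-neighbourhood of the discontinuities of $\psi_i1_R$ is a majorant. Together with the trivial $L^p$ bound this gives
$$K(\psi_i1_R,t)^p\lesssim\ell^n\min(1,t/\ell)\le\ell^{n-\beta}t^\beta.$$

Let $I\subset I_i$ be dyadic of side $2^{-j}$. Since $S_i$ is monotone, $\phi_i^{-1}(I)$ is the $Z_{R_i}$-image of an interval. Its measure is $\lesssim|I|$. Up to a null set it is thus a disjoint union of dyadic subcubes of $R_i$ of side $\lesssim2^{-j}$, with at most $2^{n+1}$ of each size. As $K^p$ is subadditive and $\beta<n$,
$$K(\psi_i1_{\phi_i^{-1}(I)},2^{-k})^p\lesssim|I|\min(1,2^{(j-k)\beta}).\tag{6.2}$$

*Telescoping.* For $j\ge k_i$, let $\mathcal D_{i,j}$ be the family of dyadic cubes of side $2^{-j}$ that meet $H_i$. For $I\in\mathcal D_{i,j}$ put $m_I=m_u(\Omega\cap3I)$, noting that $|\Omega\cap3I|\approx|I|$. Let $m_I'$ be the corresponding median for the parent of $I$, or $c_i$ if $I=I_i$.

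Fix an integer $h$ with $2^h>100\sqrt n$. By (2.4),
$$|I|\,|m_I-m_I'|^p+\int_{I\cap\Omega}|u-m_I|^p\lesssim\int_{100I}\omega_{j-h}^p.$$
Given $k$, let $k'=\max(k,k_i)$. On $H_i$ we have
$$u-c_i=\sum_{j=k_i}^{k'}\sum_{I\in\mathcal D_{i,j}}(m_I-m_I')1_I+\sum_{I\in\mathcal D_{i,k'}}(u-m_I)1_I.$$
Compose with $\phi_i$ and multiply by $\psi_i$. Estimate the first sum by (6.2) and the second by its $L^p$ norm. This gives
$$K\big(\psi_i\cdot(u\circ\phi_i-c_i),2^{-k}\big)^p\lesssim\sum_{j\ge k_i}\min(1,2^{(j-k)\beta})\sum_{I\in\mathcal D_{i,j}}\int_{100I}\omega_{j-h}^p.$$
By Lemma 6.1, each cube belongs to boundedly many $\mathcal D_{i,j}$. Summing over $i$ yields
$$2^{ksp}K(Lu-Eu,2^{-k})^p\lesssim\sum_{j\ge0}\min\big(2^{(k-j)sp},2^{(j-k)(\beta-sp)}\big)\,2^{jsp}\|\omega_{j-h}\|_p^p.$$
The kernel decays geometrically in $|j-k|$, so it acts boundedly on $\ell^{q/p}$. Hence $\|Lu-Eu\|_{A(\mathbb R^n)}\lesssim\|u\|_{A(\Omega)}$, and Section 3 finishes the proof. ∎

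## 7. Proof of Theorem C

Fix an integer $J>Q/(sp)$. On $\{0,1,2\}^{\mathbb N}$ put $d(x,y)=2^{-n/Q}$, where $n$ is the length of the longest common prefix. Let $\Omega=\{0,1\}^{\mathbb N}$, with the fair coin-tossing measure.

Let $T$ be the set of finite binary words whose letters in positions $J,2J,\dots$ are $0$. For each $w\in T$, adjoin the point $a_w=w222\ldots$ with mass $2^{-|w|}$. The resulting space $X$ is compact and ultrametric.

A binary word $v$ has at most $2^{m-\lfloor m/J\rfloor}$ extensions by $m$ letters that lie in $T$. Hence its cylinder $[v]\subset X$ satisfies
$$2^{-|v|}=\mu(\Omega\cap[v])\le\mu([v])\le(1+2J)2^{-|v|}.$$
The cylinder of length $n$ around $a_w$ has measure comparable to $2^{-\min(n,|w|)}$. Therefore $X$ is $Q$-doubling and $\Omega$ is thick.

Suppose that $L:A(\Omega)\to A(X)$ is a bounded linear extension operator. Since $a_w$ is an atom, $u\mapsto Lu(a_w)$ is a bounded linear functional. By (2.2), $\|1_{[v]}\|_{A(\Omega)}\lesssim2^{n(s/Q-1/p)}$ when $|v|=n$. As in Day's proof that $L^p$ has trivial dual for $p<1$, write $1=\sum_{|v|=n}1_{[v]}$. Then
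$$|L1(a_w)|\le C_w2^{n(1+s/Q-1/p)}\longrightarrow0,$$
because $p<Q/(Q+s)$. Thus $L1=1_\Omega$.

Let $\omega$ be a $t$-majorant of $1_\Omega$ with $t=2\cdot2^{-n/Q}$. For each $w\in T$ of length $n$, either $\omega(a_w)\ge1/2$, or $\omega\ge1/2$ a.e. on $\Omega\cap[w]$. So $\int_{[w]}\omega^p\ge2^{-p-n}$. There are at least $2^{n-n/J}$ such words, and hence $K(1_\Omega,t)^p\gtrsim2^{-n/J}$.

On the other hand, $1_\Omega\in A(X)$ and (2.2) imply $K(1_\Omega,t)^p\lesssim2^{-nsp/Q}$. As $n\to\infty$, this contradicts $1/J<sp/Q$. ∎
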